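# Fixing All Moduli with Even Fluxes and an Exponentially Small Superpotential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a supersymmetric AdS vacuum of KKLT type in which every three-form flux quantum is even and $W_0\approx10^{-198}$. Fluxes fix the dilaton at $g_s\approx0.13$, the 13 complex structure moduli and the seven-brane moduli, and they saturate the D3 tadpole. Euclidean D3-branes and gaugino condensates fix the 433 Kähler moduli. For moderate instanton prefactors, every contributing divisor has string-frame volume above 9. The construction is analytic: the dilaton sits near a zero of the $E_8$ one-instanton partition function, and the Kähler vacuum is obtained by a convexity argument.

## 1. Introduction

The proposal of [2] fixes the moduli of a type IIB orientifold by balancing a small flux superpotential $W_0$ against nonperturbative effects. Denef, Douglas, Florea, Grassi and Kachru carried it out on a resolution of $T^6/\mathbb Z_2\times\mathbb Z_2$ [1]. They used even flux quanta and found $e^K|W|^2\approx0.1$ at $g_s\approx0.27$.

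Much smaller superpotentials come from the perturbatively flat vacua of [3]. With these, Demirtas, Kim, McAllister, Moritz and Rios-Tascon obtained complete vacua with $W_0$ down to $10^{-95}$ [4]. Two limitations remained.

The first concerns the $\alpha'$ expansion. The string-frame volume of a contributing Euclidean D3-brane is approximately

$$\lambda=\frac{g_s}{2\pi}\log\frac1{W_0}.\tag{1.1}$$

In [1] it is about $0.3$. In [4] the coupling falls together with $W_0$, and $\lambda<1$ by construction.

The second concerns flux quantization. The quanta in [4] are not required to be even. Building on [6], Compagnin et al. have argued that odd quanta need exotic O3-planes or twisted seven-brane bundles, and have used such bundles to construct candidate de Sitter vacua [5].

In this paper we give a vacuum with only even quanta, trivial seven-brane bundles and no mobile D3-branes, in which

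$$W_0\approx10^{-198},\qquad g_s\approx0.13,\qquad\lambda\approx9.8,\qquad 0>V_0>-10^{-400}\,m_p^4 .\tag{1.2}$$

We know of no earlier vacuum with all moduli fixed that has a smaller $W_0$, or that combines exponentially small $W_0$ with $\lambda\gg1$.

The starting point is again a flux with $W=0$ along flat directions, as in [3]. Enlargements of that ansatz appear in [5,7]. The new ingredient is a flux pulled back from the base of an elliptically fibered mirror. Curves in the fibers then drop out of $W$, except as corrections to the coefficients of curves over the base. A zero of one such coefficient fixes $\tau$, at $|q|\approx0.03$ with $q=e^{2\pi i\tau/13}$. A racetrack among three base curves then gives $W_0\propto|q|^{128}$.

We work in the four-dimensional effective theory used in [1,4]. As in [4], the instanton prefactors are nonzero constants whose values are not known, and we allow them to lie anywhere between $10^{-100}$ and $10^{100}$. We prove that the Kähler vacuum exists for the classical Kähler potential and bound its volumes, but we do not compute its coordinates. Corrections to the Kähler potential are therefore estimated rather than summed.

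The paper is organized as follows. In §2 we describe the orientifold, and in §3 the periods, using its mirror. In §4 we give the fluxes and fix the complex structure, dilaton and seven-brane moduli. In §5 we fix the Kähler moduli and examine corrections. We conclude in §6. Conventions are collected in the appendix.

## 2. Orientifold Geometry

### 2.1. The threefold

Let $Y$ be a smooth toric Calabi-Yau compactification [10] of

$$y^2=f\equiv x^3+g_4(t)\,x+g_7(t)+p_+(t)\,s+p_-(t)/s,\qquad\Omega\propto\frac{dx\,dt\,ds}{s\,y}.\tag{2.1}$$

Here $x,y,t\in\mathbb C$ and $s\in\mathbb C^*$. The polynomials $g_4$ and $g_7$ have degrees 4 and 7, and $p_\pm$ are linear. There are 17 coefficients, three rescalings and a shift of $t$, so $h^{2,1}=13$.

### 2.2. Divisors

Label a divisor $D_I$ at infinity by $(i,j,n)=(-\mathrm{ord}\,x,\,-\mathrm{ord}\,t,\,\mathrm{ord}\,s)$, and define

$$N(i,j,n)=\max\big(i-2j,\ 5j-2i,\ |n|-2i-j\big).$$

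Requiring $\Omega$ to be regular and nonzero along $D_I$ gives two types.

The first type has $N=2$, and there are 387 of them:

* $(i,j)=(2,0),(4,1),(4,2),(6,2),(8,3),(9,4),(10,4),(12,5),(14,6)$ with any $|n|\le2i+j+2$, giving 375;
* $(i,j)=(0,0),(1,0),(2,1),(3,1),(5,2),(7,3)$ with $|n|=2i+j+2$, giving 12.

The second type has $N=1$. The leading terms of $f$, which we call the face polynomial, cancel along these divisors. There are 47:

* $(7,3,n)$ with $|n|\le18$;
* $(i,j)=(0,0),(1,0),(2,1),(3,1),(5,2)$ with $|n|=2i+j+1$.

Together with $x=0$, $t=0$ and $y=0$ this makes 437 prime toric divisors, so $h^{1,1}=433$. The 434 divisors $D_I$ generate $H^2(Y)$ with the single relation $\sum n_ID_I=0$. We write $\bar I$ for the divisor with $n\to-n$. Summing over the first 375 gives two numbers needed later:

$$\sum j_I=1429,\qquad\sum_{n_I>0}n_I=2345.\tag{2.2}$$

The face of the Newton polytope selected by any $D_I$ has no lattice points other than its vertices. Indeed, these vertices are among $y^2,x^3,t^7$ and either $s,ts$ or $1/s,t/s$, and the exponents $2,3,7$ are coprime. By [10], each $D_I$ therefore has $h^{0,1}=h^{0,2}=0$ and meets the other toric divisors in rational curves.

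### 2.3. Orientifold action and D3 tadpole

We orientifold by $y\to-y$, so $h^{1,1}_-=h^{2,1}_+=0$. The O7-planes wrap the divisor $y=0$ and the 103 first-type divisors whose labels $i,j,n$ are all even. Each carries an $SO(8)$ stack, with the Freed-Witten anomaly cancelled by a half-integral $B$-field as in [4].

The 103 rigid stacks support pure super Yang-Mills theories. The divisor $y=0$ has $h^{0,1}=0$ and $h^{0,2}=6$, so its stack has six adjoints.

By the Lefschetz formula the fixed locus has Euler characteristic $2+2h^{1,1}+b_3=896$. The D3 tadpole is a quarter of this, so in the absence of D3-branes we need

$$\int_YH\wedge F=448.\tag{2.3}$$

## 3. Mirror Geometry

### 3.1. The elliptic fibration

The mirror $X$ is elliptically fibered over the toric surface with rays

$$(0,-1),\ (1,0),\ (1,1),\ (0,1),\ (-1,-11),\ (-1,-12).$$

This surface is $\mathbb F_{12}$ blown up at two points away from the curve $\Sigma$ with $\Sigma^2=-12$. Two of its fibers split into $(-1)$-curves, $a+b$ and $a'+b'$, where $a$ and $a'$ meet $\Sigma$.

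Over $\Sigma$ lies a resolved $E_8$ singularity [12], made of ruled surfaces $S_0,\dots,S_8$ with fibers $\alpha_0,\dots,\alpha_8$. We use Bourbaki labels, so node 4 is trivalent with neighbors $2,3,5$, and we write $\omega_j$ for the fundamental weights.

The surfaces $S_0,S_8,S_7,S_6,S_5,S_4$ are $\mathbb F_{10},\mathbb F_8,\dots,\mathbb F_0$. If $C$ is the second ruling of $S_4$, the copy of $\Sigma$ in the zero section $D_0$ is therefore

$$\Sigma=C+10\alpha_0+8\alpha_8+6\alpha_7+4\alpha_6+2\alpha_5.\tag{3.1}$$

The Mori cone is generated by the $\alpha_j$ and the five curves $C,a,b,a',b'$.

### 3.2. Periods

Write the complexified Kähler class of $X$ as

$$z=\rho\,(D_0+\pi^*c_1)+\pi^*B-\sum_{j=1}^8w^jS_j,\qquad w=\sum w^j\alpha_j\in E_8\otimes\mathbb C,$$

where $c_1$ and $B$ are classes on the base. Let $z_\Gamma$ be the period of a curve $\Gamma$. Then $z_{\alpha_j}=(\alpha_j,w)$ for $j\geq1$, and (3.1) becomes $z_\Sigma=z_C+10\rho-2(\omega_4,w)$.

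Our flux uses the base class $m=\Sigma-b-a'$. Its intersections are

$$m^2=-16,\qquad m\cdot c_1=-12,\qquad m\cdot(\Sigma,a,b,a',b')=(-13,0,1,2,-1).\tag{3.2}$$

Define

$$\ell=m\cdot\big(B+\tfrac12\rho c_1\big)=z_C-z_b-z_{a'}+4\rho-2(\omega_4,w).\tag{3.3}$$

This is an integral period of $Y$. The period associated with the divisor $\pi^*m$ is

$$Z=\rho\,\ell+\tfrac{13}2(w,w)-\frac1{4\pi^2}\sum_\Gamma n_\Gamma\,(\pi^*m\cdot\Gamma)\,\mathrm{Li}_2(e^{2\pi iz_\Gamma}),\tag{3.4}$$

where $n_\Gamma$ are the genus zero Gopakumar-Vafa invariants. The polynomial part is $\frac12\pi^*m\cdot z^2$, computed with $\pi^*m\cdot S_iS_j=-(m\cdot\Sigma)(\alpha_i,\alpha_j)$.

The period $Z$ is also integral. The linear and constant terms omitted from (3.4) have integer coefficients, because $(\pi^*m)^2$ is $-16$ times the fiber class and $c_2\cdot\pi^*m/24=m\cdot c_1/2=-6$.

Fiber curves do not contribute to the sum in (3.4). Each of $a,b,a',b'$ has $n_\Gamma=1$, with corrections that involve $\alpha_0$ or the whole fiber [13]. These corrections will be negligible.

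### 3.3. Instantons over $\Sigma$

The classes $C+\sum_{j\ge1}k_j\alpha_j$ contribute $-2\,\Phi\,e^{2\pi iz_C}$ to $\sum n_\Gamma e^{2\pi iz_\Gamma}$. Here $\Phi$ is the one-instanton function of five-dimensional $E_8$ gauge theory [12], normalized to begin with 1.

Put $\xi^\beta=e^{2\pi i(\beta,w)}$ and $\xi_j=\xi^{\alpha_j}$. The formula of [14], in the genus zero limit, is a sum over positive roots:

$$\Phi=\sum_{\gamma>0}\frac{(-1)^{\mathrm{ht}\,\gamma-1}\ \xi^{E(\gamma)-2\omega_4}}{(1-\xi^\gamma)^2\prod_{\beta\in R_\gamma}(1-\xi^\beta)},\qquad E(\gamma)=\gamma+\frac12\sum_{\beta\in R_\gamma}\beta .\tag{3.5}$$

The set $R_\gamma$ consists of the positive roots with $(\beta,\gamma)=\pm1$.

The numerators follow from $E(\alpha_4)=2\omega_4$ and from $E(\gamma+\alpha_j)=s_jE(\gamma)+\alpha_j$, which holds when $(\gamma,\alpha_j)=-1$. Here $s_j$ is the simple reflection. Let $j$ range over $\{2,3,5\}$ and put $p=\xi_2\xi_3\xi_5$. The numerators are:

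* $\xi_j$ for $\gamma=\alpha_j$;
* $\prod_{j\in A}(-\xi_j)$ for the eight roots $\alpha_4+\sum_{j\in A}\alpha_j$;
* $\xi_4^2\,p$ for the highest root of this $D_4$;
* divisible by $\xi_6^2$ or $\xi_1^2$ for all other roots.

We keep the $\xi_j$ exact and expand in the remaining variables. The sum over the eight roots is done by the Weyl character formula for $SU(2)^3$. Set

$$k_j=\frac{\xi_j}{(1-\xi_j)^2},\qquad\chi_j=\xi_j+1+\xi_j^{-1},\qquad\Phi_0=1+\sum_jk_j .$$

The result is

$$\begin{aligned}\Phi={}&\Phi_0+(1+\Phi_0)\prod_j(1+\xi_j)\;\xi_4+k_5(1+\xi_5)\,\xi_6+k_3(1+\xi_3)\,\xi_1\\&+p\Big[(2+\Phi_0)\chi_2\chi_3\chi_5+\sum_{i<j}\chi_i\chi_j+\Phi_0\sum_j\chi_j\Big]\xi_4^2+\dots\end{aligned}\tag{3.6}$$

The omitted terms contain $\xi_4^3$, or else $\xi_6$ or $\xi_1$ times another expansion variable. As a check, (3.6) reproduces the invariants $-4,-2,-6$ of $C+\alpha_4$, $C+\alpha_j$ and $C+\alpha_4+\alpha_j$ in the local geometry $\mathbb F_0\cup\mathbb F_2$.

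## 4. Complex Structure Stabilization

### 4.1. Fluxes

Choose the $E_8$ lattice vectors

$$h=6\omega_1+\omega_4+2\omega_6+\omega_7+\omega_8,\qquad e=-\omega_1+4\omega_2-4\omega_3+5\omega_5 .$$

In the basis of simple roots they are

$$h=(52,72,98,144,117,90,61,31),\qquad e=(28,47,57,90,76,57,38,19),$$

so $(h,h)=728$, $(h,e)=429$ and $(e,e)=312$. We specify the fluxes by their periods:

$$\int F\wedge\Omega=2\big[Z-(e,w)+12\big],\qquad\int H\wedge\Omega=2\big[7\ell+(h,w)-4\rho-33\big].\tag{4.1}$$

Both brackets are integral periods, so all quanta are even. The only nonzero pairing is between $Z$ and $\ell$. It gives $\int H\wedge F=-4\cdot7\,m^2=448$, which is (2.3).

Completing squares, the superpotential is

$$W_{\rm flux}=2(\rho-7\tau)(\ell+4\tau)+13\,(w-w_*,\,w-w_*)+W_{\rm inst},\qquad w_*=\frac{h\tau+e}{13}.\tag{4.2}$$

There are no D($-1$)-instanton corrections to (4.2). With all seven-branes in $SO(8)$ stacks, the F-theory fourfold is $(Y\times T^2)/\mathbb Z_2$, and its periods are exactly those of $Y$ multiplied by $1$ or $\tau$ [15]. This is essential for us, since $e^{2\pi i\tau}$ will be far larger than $W_0$.

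The polynomial part of (4.2) gives masses to ten fields. It vanishes, with its derivatives, on

$$\rho=7\tau,\qquad\ell=-4\tau,\qquad w=w_*.\tag{4.3}$$

Four flat directions remain, namely $\tau$ and

$$U=e^{2\pi iz_b},\qquad V=e^{2\pi iz_{a'}},\qquad S=e^{2\pi iz_{b'}}.$$

### 4.2. Lifting the flat directions

Put $q=e^{2\pi i\tau/13}$ and $\zeta=e^{2\pi i/13}$. On (4.3),

$$(\xi_1,\dots,\xi_8)=(\zeta^{-1}q^6,\ \zeta^4,\ \zeta^{-4},\ q,\ \zeta^5,\ q^2,\ q,\ q),\qquad e^{2\pi iz_{\alpha_0}}=O(q^{60}).$$

No root has $\xi^\gamma=1$, so this locus avoids the gauge singularities. Using $(\omega_4,h)=144$ and $(\omega_4,e)=90$ in (3.3), we find

$$e^{2\pi iz_C}=\zeta^{11}\,q^{-128}\,UV .$$

The charges (3.2) then give

$$W_{\rm inst}=-\frac1{2\pi^2}\big[U+2V+\Lambda\,UV-S\big],\qquad\Lambda=26\,\zeta^{11}\,q^{-128}\,\Phi(q).\tag{4.4}$$

We have dropped terms of relative order $q^{60}$, and curves containing two or more of the five generators $C,a,b,a',b'$. The latter are second order in $W_0$, as is the effect of integrating out the massive fields.

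The derivatives with respect to $U$, $V$ and $q$ vanish at

$$U=-\frac2\Lambda,\qquad V=-\frac1\Lambda,\qquad q\,\Phi'(q)=128\,\Phi(q),\tag{4.5}$$

where $W=1/(\pi^2\Lambda)$, apart from the term in $S$.

The last equation places $q$ near a zero of $\Phi$. We chose $e$ so that such a zero occurs at small $q$, by making the constant term nearly cancel:

$$\Phi_0=1-\frac2{4\sin^2(4\pi/13)}-\frac1{4\sin^2(5\pi/13)}=-0.02418 .$$

In terms of $\tilde q=e^{5\pi i/13}q$, equation (3.6) reads

$$\Phi=-0.02418+0.8933\,\tilde q-(0.36-0.19\,i)\,\tilde q^{\,2}+O(\tilde q^{\,3}).\tag{4.6}$$

By (3.5), this series converges for $|q|<1$. Solving (4.5) gives

$$|q|\approx0.0276,\qquad\tau\approx-2.5+7.43\,i,\qquad|\Phi|\approx1.9\times10^{-4}.$$

The quadratic term in (4.6) moves the solution by about one percent, and the cubic term carries a further factor $|q|$. Therefore

$$|W_{\rm flux}|=\frac{|q|^{128}}{26\pi^2|\Phi|}\approx5\times10^{-199},\qquad g_s\approx0.135 .\tag{4.7}$$

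We expect the truncation of (4.6) to affect the exponent by about one. Even a ten percent change in $q$ would move it by less than six.

The solution has $\mathrm{Im}\,\rho\approx52$, and $\mathrm{Im}\,z_C$, $\mathrm{Im}\,z_b$ and $\mathrm{Im}\,z_{a'}$ all lie between 71 and 73. This justifies the terms dropped in (4.4).

It remains to include the terms $(\partial K)W$ in the F-terms. Derivatives of $K$ along $z_b$, $z_{a'}$ and $z_{b'}$ are of order $10^{-2}$. They shift $U$ and $V$ by less than a percent, and the derivative along $\tau$ changes the number 128 in (4.5) by less than one. The critical point (4.5) is nondegenerate, so it survives these shifts.

The same terms fix $S$. Its F-term gives $S=i\pi(\partial K/\partial z_{b'})W$, which is nonzero because the volume of $X$ grows with $\mathrm{Im}\,z_{b'}$. Hence $\mathrm{Im}\,z_{b'}\approx73$, and $S$ changes $W$ by less than a percent. All fourteen fields are now fixed.

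### 4.3. Seven-brane moduli

The six adjoints move the branes to $y=\pm\phi$, with $\phi$ in the span of $1,t,t^2,t^3,x,xt$. Gauge invariance makes $\phi=0$ a critical point. We now show that their mass matrix is nondegenerate.

That matrix is $\int_{y=0}\iota_\phi H\wedge\iota_{\phi'}\Omega$ [16]. A deformation $f\to f+g$ changes $\Omega$ by $-g\,\Omega/2y^2$. The pairing of this form with $H$ localizes on $y=0$, and for $g=\phi\phi'$ it is proportional to the same integral. The mass matrix is thus proportional to $\eta[\phi\phi']$, where $\eta[g]$ is the derivative of the period $\int H\wedge\Omega$ along $g$.

Shift $x,y,t$ to the coordinates used at large complex structure:

$$P=y^2+\phi_0\,y+x^3+P_{x^2}x^2+P_x\,x+\sum_{k=0}^7P_{t^k}t^k+(s\text{-dependent terms}),\qquad\phi_0=P_{xyt}\,xt+P_y .$$

The monomials correspond to toric divisors of $X$. The powers $1,t,\dots,t^6$ correspond to $S_4,\dots,S_8,S_0,D_0$, and $x^2,y,x$ to $S_1,S_2,S_3$.

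Let $\kappa$ be the derivative of the second bracket in (4.1) along a divisor. In particular $\kappa(S_j)=-(h,\alpha_j)$. At leading order in the mirror map, $\eta[g]\propto\kappa/P_g$. The only corrections not suppressed by $q$ point along $S_2,S_3,S_5$, where $\kappa=0$.

In the basis $1,t,t^2,t^3,x,\phi_0$ the diagonal entries are governed by

| $\phi$ | $1$ | $t$ | $t^2$ | $t^3$ | $x$ | $\phi_0$ |
|---|---|---|---|---|---|---|
| divisor | $S_4$ | $S_6$ | $S_8$ | $D_0$ | $S_1$ | $3(D_0+\pi^*c_1)-\sum_j(\omega_2)^jS_j$ |
| $\kappa$ | $-1$ | $-2$ | $-1$ | $38$ | $-6$ | $-66$ |

The last divisor corresponds to the monomial $y^2$. It appears because $\eta[y\,\partial_yP]=\eta[\phi_0\,\partial_yP]=0$ imply $\eta[\phi_0^2]=4\eta[y^2]$.

Now rescale the basis so that the diagonal entries are these numbers. The entries $(1,t)$, $(1,x)$ and $(1,\phi_0)$ vanish at leading order, since their $\kappa$ does. The other entries $(t^k,t^l)$ carry the factor $(P_{t^{2k}}P_{t^{2l}})^{1/2}/P_{t^{k+l}}$, which is at most of order $q^{1/2}$.

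The remaining entries follow from invariance under shifts of $y$, $x$ and $t$. For example,

$$P_{xyt}\,\eta[xt]=-2\eta[y]-P_y\,\eta[1].$$

After rescaling, each of them contains the factor $P_tP_xP_y/(P_{xyt}P_1^2)$. This is the algebraic coordinate of the curve $\alpha_4$, and is of order $q$.

The determinant is therefore the product of the diagonal entries times $1+O(q)$, and all six adjoints are massive.

## 5. Kähler Moduli Stabilization

### 5.1. Superpotential

By §2.2, every $D_I$ is rigid and meets the O7-planes in rational curves. Each then contributes to $W$, with a prefactor independent of the complex structure [4,11]:

$$W=W_{\rm flux}+\sum_IW_I,\qquad W_I=\mathcal A_I\,e^{-2\pi T_I/c_I},\qquad\mathrm{Re}\,T_I=v_I=\tfrac12J^2\cdot D_I .\tag{5.1}$$

Volumes are measured on $Y$ in Einstein frame, so $c_I=2$ for Euclidean D3-branes and $c_I=6$ for gaugino condensates. These terms persist through flops [19]. The Kähler potential is $-2\log\mathcal V$, with $\mathcal V=J^3/6$.

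The map $s\to1/s$, $p_+\leftrightarrow p_-$ is a symmetry of the family (2.1). Since the prefactors are constant, $|\mathcal A_I|=|\mathcal A_{\bar I}|$. We look for a vacuum in the region

$$v_I=v_{\bar I}=c_Iu_I,\qquad30\le u_I\le120 .\tag{5.2}$$

Such volumes respect the relation $\sum n_ID_I=0$, so they assign a volume $v(D)$ to every divisor class.

### 5.2. The Kähler cone

We first show that every point of (5.2) comes from a Kähler class. The use of convexity for this purpose follows [4,9], and it requires control of all effective divisors, including the non-toric ones.

For this topological question we may set $p_+=p_-$. The Kähler cone does not shrink when we deform away from this locus [18].

Let $G(x,t,s^{\pm1})$ be a polynomial, and let $o_I$ be its pole order along $D_I$. Its zero locus has class $\sum o_ID_I$. Put $\Delta=\max(\deg_xG,\deg_tG)$, and let $\delta$ be the difference between the highest and lowest powers of $s$ in $G$.

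For a divisor of the first type, $o_I$ is the weighted degree of $G$. For the second type, $o_I$ is smaller by at most the multiplicity of the face polynomial in the leading part of $G$. Hence

$$\tfrac12(o_I+o_{\bar I})\ \ge\ \max(i\deg_xG,\ j\deg_tG)-\mu_I ,\tag{5.3}$$

where we may take

* $\mu_I=0$ for the first type;
* $\mu_I=\frac16\deg_tG$ for $(2,1,\pm6)$, whose face polynomial is of the form $t^6+s^{\mp1}$;
* $\mu_I=\deg_tG$ for $(0,0,\pm1)$, whose face polynomial is linear in $t$;
* $\mu_I=\frac13\deg_xG$ otherwise, since the face polynomial contains $x^3$.

For the pair $(0,0,\pm2)$, the left side of (5.3) equals $\delta$. Using $i\ge j$, (2.2) and (5.2), we obtain

$$\sum_Iv_Io_I\ \ge\ (1429\cdot60-47\cdot240)\,\Delta+360\,\delta\ \ge\ 7\times10^4\,\Delta+360\,\delta .\tag{5.4}$$

If $\Delta=0$ and $\delta>0$, (2.2) gives the stronger bound $2345\cdot60$.

Every prime divisor other than the $D_I$, added to its orientifold image, is the zero locus of such a $G$. The image has the same class, so the divisor has volume above $3\times10^4$. The norm of its class is at most a constant times $\Delta+\delta$. Thus (5.4) shows that $v$ is strictly positive on the closure of the effective cone, away from the origin.

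We now use a theorem of Lehmann and Xiao [8]. A curve class that is strictly positive on this cone is the positive product $\langle J^2\rangle$ of a unique class $J$ in the interior of the movable cone, and $J$ depends on it continuously. On a Calabi-Yau threefold such a $J$ is nef after a sequence of flops [17], and it is ample unless it lies on a flop wall. The positive product is then the ordinary one.

Each point of (5.2) therefore defines a unique $J$ in the extended Kähler cone. By uniqueness $J$ is symmetric, so we can write

$$J=\sum r_ID_I,\qquad r_I=r_{\bar I},\qquad\sum r_Iv_I=3\mathcal V .$$

### 5.3. Bounds on the Kähler class

We next show that throughout (5.2)

$$6\times10^6<\mathcal V<1.5\times10^{10},\qquad r_I>10^{-12}\,\mathcal V .\tag{5.5}$$

By continuity we may take $J$ ample and rational. For large $k$, the bundle $kJ$ has about $k^3\mathcal V$ sections, and its restriction to a divisor $D$ has about $k^2v(D)$.

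The even sections are the polynomials $G$ with $o_I\le kr_I$. Let $d_x,d_t,d_s$ be the suprema of $\deg_xG/k$, $\deg_tG/k$ and $\delta/k$. Odd sections $yG$ obey the same degree bounds, since their squares are even. From (5.3) and (5.4),

$$r_I\ge\tfrac23d_x\quad(i\ge1),\qquad r_{(0,0,\pm2)}\ge d_s,\qquad3\mathcal V\ge7\times10^4\max(d_x,d_t).\tag{5.6}$$

*Volume.* Let $D_x,D_t,D_s$ be the classes of the divisors on which $x$, $t$ or $s$ is constant. Counting monomials on $D_s$ gives

$$2d_xd_t\ge v(D_s)\ge2345\cdot60 .$$

With (5.6), this proves the lower bound on $\mathcal V$.

The class $D=D_x+D_t+D_s$ is movable and has $\mathrm{vol}(D)\ge6$. Since $i+j+|n|\le56$, it also has $v(D)\le434\cdot56\cdot720<1.8\times10^7$. The Khovanskii-Teissier inequality for movable classes [8] gives

$$2v(D)\ge(J^3)^{2/3}\,\mathrm{vol}(D)^{1/3}\ge6\,\mathcal V^{2/3},$$

which proves the upper bound.

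*Coefficients.* Counting conditions, some section of $kJ$ vanishes on $k\mathcal V/v(D_x)$ divisors of constant $x$. Hence $d_x\ge\mathcal V/v(D_x)$, and likewise $d_s\ge\mathcal V/v(D_s)$. With (5.6), this gives $r_I>10^{-8}\mathcal V$ for all $I$ except $(0,0,\pm1)$.

Let $r$ be the coefficient of that last pair, and let $R$ be the divisor $p_\pm(t)=0$. The restriction of a section to $R$ involves only powers $s^l$ with $|l|\le kr$. Counting monomials gives $v(R)\le4rd_x$. By (5.4), $v(R)\ge7\times10^4$, so (5.6) implies

$$\frac r{\mathcal V}\ \ge\ \frac{(7\times10^4)^2}{12\,\mathcal V^2}>10^{-12}.$$

This completes the proof of (5.5).

### 5.4. Critical points

Since $\delta\mathcal V=\frac12\sum r_I\,\delta v_I$, the Kähler F-terms vanish when

$$W_I=-\frac{W\,c_I}{4\pi\mathcal V}\,(r_I+i\nu n_I).\tag{5.7}$$

Here $i\nu$ is a Lagrange multiplier for the relation $\sum n_IT_I=0$, and we take $\nu$ real.

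The 433 axions match the phases of all but one combination of these 434 equations. The remaining condition is

$$\sum_Ic_In_I\arctan(\nu n_I/r_I)=\Theta ,$$

where $\Theta\in[-2\pi,2\pi]$ is determined by the phases of the $\mathcal A_I$. The left side is increasing in $\nu$, and every term has the sign of $\nu$. There is therefore a unique solution, continuous in $J$. The pair $(14,6,\pm36)$ alone bounds it by $36|\nu|<0.015\,r_{(14,6,36)}$.

Combining this with $r_Iv_I\le3\mathcal V$ and (5.5), we see that the right side of (5.7) has modulus between $10^{-13}|W|$ and $10^{-2}|W|$.

Summing (5.7) gives $W=W_{\rm flux}/(1+\epsilon)$, with $0<\epsilon<0.01$. The Kähler moduli enter the equations of §4.2 only through $\epsilon$, which changes the small terms $(\partial K)W$ by less than a percent. So $|W|$ is a continuous function on (5.2). With a generous allowance for the error in (4.7), it lies between $10^{-201}$ and $10^{-196}$.

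The moduli of the equations (5.7) now form a fixed point problem,

$$u_I=\frac1{2\pi}\log\frac{4\pi\mathcal V\,|\mathcal A_I|}{c_I\,|W|\,|r_I+i\nu n_I|}.\tag{5.8}$$

For $10^{-100}\le|\mathcal A_I|\le10^{100}$, the right side is continuous, symmetric under $I\to\bar I$, and lies between 35 and 116. It maps the region (5.2) into itself, so Brouwer's theorem gives a solution. This is the supersymmetric vacuum. By (4.7) and (5.5), its energy $V_0=-3e^K|W|^2$ obeys (1.2).

For almost all prefactors the vacuum has no flat direction. The Hessian of $W$ in the Kähler directions is

$$-\frac{\pi W}{\mathcal V}\sum_I\frac{r_I+i\nu n_I}{c_I}\,\delta T_I^2 ,$$

which is nondegenerate because all $r_I>0$. The other terms in the linearized F-terms involve derivatives of $K$, and fall faster by one power when all $v_I$ are scaled up. A zero mode can thus occur only at isolated points of each ray in the space of volumes. Through (5.8), these points correspond to a set of prefactors of measure zero.

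### 5.5. Corrections

For prefactors between $10^{-10}$ and $10^{10}$, equation (5.8) gives $68<u_I<83$. In string frame, and measured in the quotient, the Euclidean D3-branes then have volume $g_su_I>9$ and the rigid seven-branes have volume above 54.

Further terms in the superpotential are negligible. Multi-instantons are of second order in $W_0$. Every other prime divisor, including the O7-plane at $y=0$, has $v>3\times10^4$ by §5.2, whereas $v_I<500$.

The $\alpha'^3$ correction [20] shifts the string-frame volume of $Y$ by $\zeta_R(3)\chi(Y)/2(2\pi)^3\approx2$, where $\zeta_R$ is the Riemann zeta function. That volume is $g_s^{3/2}\mathcal V>2\times10^5$, so the relative shift is below $10^{-5}$.

At string tree level the coordinates $T_I$ are also corrected [4]. In string frame, a divisor volume is shifted by the constant $\chi(D_I)/24$, which can be absorbed in $\mathcal A_I$. A curve $\Gamma$ of area $A$ adds

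$$\frac{n_\Gamma\,D_I\cdot\Gamma}{4\pi^2}\,\mathrm{Li}_2(\pm e^{-2\pi A}).$$

Even at $A=0$ this is at most $|n_\Gamma D_I\cdot\Gamma|/24$, while the string-frame volumes on $Y$ exceed 18. A ten percent shift would require more than forty units of $n_\Gamma D_I\cdot\Gamma$ on a single divisor, all from curves of nearly zero area. Moreover, by the Hodge index theorem, any curve of positive self-intersection inside a $D_I$ has area at least 6.

The argument of §5.4 tolerates shifts of the $u_I$ by tens of percent, so we expect these corrections to leave the vacuum intact. We have not summed them, as was done numerically in [4].

String loop and warping corrections to the Kähler potential are not known here, nor in [1,4]. They may grow with the large complex structure moduli.

## 6. Discussion

We have found an even flux that saturates the tadpole, fixes the complex structure, dilaton and seven-brane moduli, and gives $W_0\approx10^{-198}$. We have also shown that the leading superpotential fixes all Kähler moduli, for a very wide range of prefactors.

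The gain in $\lambda$ comes from separating two tasks that one racetrack performs in [3,4]. The dilaton is fixed by a cancellation among curves lying over the same base curve, with exponents differing by $\tau/13$. The size of $W_0$ is set by a relation among different base curves, with exponent $128\tau/13$. Small $W_0$ then no longer forces $g_s$ to be of order $2\pi/\log(1/W_0)$. The exactness of the fourfold periods on the $SO(8)$ locus is what allows $W_0\ll e^{-2\pi/g_s}$.

The natural next step is to solve (5.8) numerically and sum the worldsheet instantons of $Y$ at the solution. The holographic objection of [21] to KKLT vacua applies to this example as it does to those of [4], and an analysis in the effective theory does not settle it. We have not considered an uplift to de Sitter space.

## Appendix A. Normalizations

Lengths are in units of $2\pi\sqrt{\alpha'}$. We take $W_{\rm flux}=\int_Y(F-\tau H)\wedge\Omega$, with the fundamental period of $\Omega$ equal to 1. Following [4], $W_0=\sqrt{2/\pi}\,|W_{\rm flux}|$. The flux carries D3 charge $\frac12\int_YH\wedge F$.

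A divisor that is not fixed by the involution has half its volume in the quotient, while a fixed divisor keeps its volume. The exponents $2\pi T$ and $2\pi T/6$ of [1] therefore become $2\pi T_I/2$ and $2\pi T_I/6$ in (5.1). String-frame divisor volumes are $g_s$ times their Einstein-frame values.
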